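\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\ms}{\mathrm{MS}}
\newcommand{\bin}{\mathrm{Bin}}

\title{The Koutsoupias--Papadimitriou Conjecture for Many Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider selfish tasks of arbitrary weights that randomize over $n$ identical machines, with the expected makespan as the social cost. In the paper that introduced the price of anarchy, Koutsoupias and Papadimitriou [STACS'99] conjectured that its value in this game is exactly $T_n$, the expected maximum load of $n$ balls thrown into $n$ bins, and proved this for $n=2$. The best general bound so far has been $T_n+O(1)$, by Czumaj and V\"ocking [SODA'02]. We prove the conjecture for all sufficiently large $n$, and show that the only worst case is that of $n$ equal tasks randomizing uniformly. For the finitely many remaining values of $n$ we obtain the bound $T_n+1$, as well as the exact bound $T_n$ for all equilibria in which no expected load exceeds the optimal makespan.
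\end{abstract}

\section{Introduction}
This paper is about scheduling on identical machines when the tasks are \emph{selfish} and may \emph{randomize}. Each task has a weight, and chooses a probability distribution over the $n$ machines so as to minimize the expected load of the machine on which it ends up. The social cost is the expected maximum load, or \emph{makespan}. We compare its value at a Nash equilibrium with the makespan $\opt$ of the best centralized schedule. The worst ratio between the two is the \emph{price of anarchy}, and this is the game for which \citet{KP99} introduced that measure.

They also pointed out a bad equilibrium. If each of $n$ unit tasks picks a machine uniformly at random, then nobody gains by deviating. The optimal makespan is $1$, while the equilibrium pays $T_n$, the expected maximum load of $n$ balls thrown into $n$ bins. They conjectured a negative answer to the following question, and confirmed it for two machines: \emph{Is there any equilibrium, with any number of tasks of any weights, whose expected makespan exceeds $T_n\cdot\opt$?}

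The order of growth, $\Theta\left(\frac{\ln n}{\ln\ln n}\right)$, was soon determined by \citet{KMS03} and by \citet{CV07}, and the latter bound is within an additive constant of $T_n$. These analyses estimate the tail of each machine separately and take a union bound, which cannot give an exact answer. To the best of our knowledge, the conjecture itself has not been established for any $n\geq3$.

Our starting point is an argument that \citet{GK17} developed for a different problem, the analysis of the VCG mechanism in Bayesian scheduling. They inflate the tasks until the optimal schedule is \emph{fully balanced}, and then use majorization to replace them by $n$ unit balls. In our game this shows that \emph{uniform} randomization never costs more than $T_n\cdot\opt$. We carry out the same two steps for an arbitrary equilibrium. The result is again a system of $n$ independent unit balls, but each ball now has its own distribution and some machines may expect more than one ball. The main task is to compare such a system with the uniform one without any loss.

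\paragraph{Our results.}
We prove that the price of anarchy is exactly $T_n$ for every $n\geq n_0$, where $n_0$ is an absolute constant (Theorem~\ref{thm:main}). For these $n$, the equilibrium described above is the only one that attains the bound, up to scaling (Theorem~\ref{thm:unique}).

Two further results hold for every $n$. First, whenever the tasks choose their machines independently, whether in equilibrium or not, the expected makespan is at most $T_n$ times the larger of $\opt$ and the maximum expected load (Theorem~\ref{thm:balanced}). This proves the conjecture for all equilibria in which no expected load exceeds $\opt$. It rests on a generalization of the van der Waerden inequality for permanents. Second, the price of anarchy is always at most $T_n+1$ (Corollary~\ref{cor:plusone}).

We do not settle the conjecture for $3\leq n<n_0$. The constant $n_0$ is effective, but the value that comes out of our proof is enormous. In Section~\ref{sec:lower} we give two equilibria that show why the short argument for Theorem~\ref{thm:balanced} does not extend to the general case.

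\paragraph{Related Work.}
Besides the case $n=2$, \citet{KP99} proved an upper bound of $O(\sqrt{n\ln n})$. \citet{MS01} studied fully mixed equilibria, in which every task uses every machine. \citet{KMS03} bounded the makespan, up to a constant factor, for all profiles whose expected loads are $O(\opt)$. For this they introduced \emph{ball fusion}, which is the form of majorization that we use, and Theorem~\ref{thm:balanced} is a sharp version of their bound. \citet{CV07} proved the upper bound $\Gamma^{-1}(n)+O(1)$, where $\Gamma$ is the gamma function. This equals $T_n+O(1)$ by a result of \citet{Gonnet81}. They also determined the order of growth for machines of different speeds. For a survey see \citet{Vocking07}.

A natural route to the conjecture would be to show that uniform randomization is the worst equilibrium of every instance, and then apply the majorization theorem of \citet{BFHM08} as in~\cite{GK17}. The first step is the fully mixed Nash equilibrium conjecture (see \citet{GLMMS05}), which \citet{FV07} disproved for weighted tasks. Our comparison is therefore made across instances.

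On the technical side, the van der Waerden inequality was proved by \citet{Egorychev81} and \citet{Falikman81}, and extended to strongly log-concave polynomials by \citet{Gurvits09}. We combine his theorem with the work of \citet{BH20} on Lorentzian polynomials. Our analysis for large $n$ uses the comparison of \citet{Hoeffding56} for sums of independent indicators, and a coupling of the kind familiar from Poisson approximation~\cite{BHJ92}. A standard Poisson approximation does not suffice on its own: we need an error term that vanishes as the equilibrium approaches the uniform one.

\section{Preliminaries and Notation}\label{sec:prelim}
There are $n\geq2$ machines and $m$ tasks with weights $w_j>0$. In a \emph{profile} $\mathbf p$, task $j$ picks machine $i$ with probability $p_{ji}$, independently of the other tasks. We write $Y_i$ for the load of machine $i$, $\ell_i=\sum_jw_jp_{ji}$ for its expectation, and $\ms(\mathbf p)=\E[\max_iY_i]$ for the expected makespan. If task $j$ picks machine $i$, its expected cost is $w_j+\ell_i-w_jp_{ji}$. So $\mathbf p$ is a \emph{Nash equilibrium} if
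\begin{equation}\label{eq:nash}
p_{ji}>0\quad\Longrightarrow\quad \ell_i-w_jp_{ji}\leq \ell_{i'}-w_jp_{ji'}\quad\text{for all machines } i'.
\end{equation}
Averaging over $i'$, we see that in an equilibrium of total weight at most $n$,
\begin{equation}\label{eq:nash-avg}
p_{ji}>0\quad\Longrightarrow\quad w_jp_{ji}\geq \ell_i-1+\frac{w_j}{n}.
\end{equation}

To \emph{fuse} a set $G$ of tasks is to replace them by one task of weight $w(G)=\sum_{j\in G}w_j$ that picks machine $i$ with probability $\sum_{j\in G}w_jp_{ji}/w(G)$. This preserves the expected loads. The following observation is the idea behind the ball fusion of~\cite{KMS03}.

\begin{lemma}\label{lem:fusion}
For every convex function $\varphi$, fusing a set of tasks does not decrease $\E[\varphi(Y)]$.
\end{lemma}
\begin{proof}
Let the original tasks pick their machines. Then draw $j\in G$ with probability $w_j/w(G)$, and put the fused task on the machine picked by $j$. Given the original choices, the expectation of the new load vector is the old load vector. Now apply Jensen's inequality.
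\end{proof}

A system of $n$ independent unit \emph{balls} is described by an $n\times n$ stochastic matrix $Q=(q_{ki})$, whose row $q_k$ is the distribution of ball $k$. We write $N$ for its load vector, and set
$$
F_t(Q)=\Pr\left[\max_iN_i\leq t\right],\qquad M(Q)=\E\left[\max_iN_i\right]=\sum_{t\geq0}\bigl(1-F_t(Q)\bigr).
$$
Thus $T_n=M(J)$, where all entries of $J$ are $1/n$. The expected loads $\ell_i$ are the column sums of $Q$. We measure the distance of $Q$ from $J$ by
$$
\delta_i=\ell_i-1,\qquad D=\sum_i|\delta_i|,\qquad \gamma=-\min_i\delta_i,\qquad V_i=\sum_k\left(q_{ki}-\frac{\ell_i}{n}\right)^2,\qquad V=\sum_iV_i.
$$
Note that $\sum_i\delta_i=0$. Machine $i$ is \emph{overloaded} if $\delta_i>0$.

A polynomial with nonnegative coefficients is \emph{strongly log-concave} if it and each of its partial derivatives, of any order, is either zero or log-concave on the positive orthant. Let $e_i$ be the $i$-th unit vector. A set $\mathcal A$ of nonnegative integer vectors is \emph{M-convex} if for all $\alpha,\beta\in\mathcal A$ and every $i$ with $\alpha_i>\beta_i$, there is an $i'$ with $\alpha_{i'}<\beta_{i'}$ and $\alpha-e_i+e_{i'}\in\mathcal A$. We need two results about these notions.

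\begin{theorem}[\citet{BH20}]\label{thm:BH}
If $\mathcal A$ is M-convex, then $\sum_{\alpha\in\mathcal A}\prod_iz_i^{\alpha_i}/\alpha_i!$ is strongly log-concave. If $h$ is homogeneous and strongly log-concave and $A$ is a nonnegative matrix, then $s\mapsto h(As)$ is strongly log-concave.
\end{theorem}

\begin{theorem}[\citet{Gurvits09}]\label{thm:gurvits}
If $P$ is a strongly log-concave homogeneous polynomial of degree $n$ in $n$ variables, then its coefficient of $s_1\cdots s_n$ is at least $\frac{n!}{n^n}\inf_{s>0}\frac{P(s)}{s_1\cdots s_n}$.
\end{theorem}

\paragraph{Probability preliminaries.}
If independent unit balls have expected loads at most $\mu$, a union bound over sets of balls gives, for $i\neq i'$,
\begin{equation}\label{eq:tail}
\Pr[N_i\geq x]\leq\frac{\mu^x}{x!},\qquad \Pr[N_i\geq x,\ N_{i'}\geq x]\leq\frac{\mu^{2x}}{x!^2}.
\end{equation}
Hoeffding's inequality~\cite{Hoeffding56} says that if $X$ is a sum of $r$ independent indicators with $\E X=\mu$, then $\E g(X)\leq\E g(\bin(r,\mu/r))$ for every convex $g$. Let $B_t=\Pr[\bin(n,1/n)>t]$. An inequality of \citet{Mallows68} for the multinomial distribution says that $F_t(J)\leq(1-B_t)^n$.

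Whenever we use asymptotic notation, $n$ is assumed to be sufficiently large, and the estimates are uniform in all other parameters. Let $t_0$ be the largest integer with $t_0!\leq n/\ln^2n$. Then $t_0\sim\ln n/\ln\ln n$, so for all fixed $C\geq1$ and $c\in\mathbb Z$ we have $C^{t_0}=n^{o(1)}$ and $(t_0+c)!=n^{1+o(1)}$. We set
$$
\theta_t=\frac{20^t}{t!},\qquad \theta=\sum_{t\geq t_0}\theta_t=n^{-1+o(1)}.
$$
We also use that $\Pr[\bin(n,1/n)=x]\geq1/(4\,x!)$ for $x\leq\ln n$.

For a function $f$ of the load vector, let $\partial_if(N)=f(N+e_i)-f(N)$. For a function of one variable we write $\partial$. Superscripts, as in $\E^k$ and $\Pr^{kl}$, indicate balls that have been deleted from the system. Finally, let $d^{kl}=q_k-q_l$, so that
\begin{equation}\label{eq:dsum}
\sum_id^{kl}_i=0\qquad\text{and}\qquad\sum_{k\neq l}(d_i^{kl})^2=2nV_i.
\end{equation}
The next three lemmas are proved in Appendix~\ref{app:prelim}.

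\begin{lemma}\label{lem:interp}
Let $\rho$ be a probability vector, and let $Q_\lambda$ be the matrix with rows $(1-\lambda)\rho+\lambda q_k$. With all expectations taken under $Q_\lambda$, and with $\ell_i$ and $d^{kl}$ referring to $Q$,
$$
\frac{d}{d\lambda}\E f(N)=\sum_{k,i}\left(\frac{\ell_i}{n}-\rho_i\right)\E^k\partial_if(N)-\frac{\lambda}{2n}\sum_{k\neq l}\sum_{i,i'}d^{kl}_id^{kl}_{i'}\,\E^{kl}\partial_i\partial_{i'}f(N).
$$
\end{lemma}

\begin{lemma}\label{lem:decouple}
Suppose that all expected loads are at most $2$. Let $I$ be a set of at most two machines, let $I'$ be a set of other machines, and let $\mathcal E$ be the event that no machine of $I'$ gets more than $t$ balls. Deleting a set $A$ of balls, and conditioning all the others on avoiding $I$, changes the probability of $\mathcal E$ by at most $(|A|+4)\,12^t/t!$.
\end{lemma}

\begin{lemma}\label{lem:pair}
Suppose that two machines $i\neq i'$ have expected loads $1+O(n^{-0.2})$, and that every ball picks each of them with probability $O(n^{-0.2})$. Then for $1\leq t\leq n^{0.01}$,
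$$
\Pr[N_i=N_{i'}=t]=\bigl(1+O(t^2n^{-0.2})\bigr)\frac{e^{-2}}{t!^2}.
$$
\end{lemma}

\section{Upper Bounds}\label{sec:upper}
We begin with a bound that holds for every number of machines and does not use the equilibrium condition. We then show that for large $n$ the equilibrium condition fully compensates for overloaded machines.

\begin{theorem}\label{thm:balanced}
For every $n$ and every profile, $\ms(\mathbf p)\leq T_n\cdot\max\{\opt,\max_i\ell_i\}$.
\end{theorem}

The proof depends on the following comparison. For $t=1$ and $D=0$ it is the van der Waerden inequality.

\begin{lemma}\label{lem:vdw}
For every stochastic matrix $Q$ and every $t$, we have $F_t(Q)\geq(1-nD/2)F_t(J)$. In particular, $M(Q)\leq T_n$ if $Q$ is doubly stochastic.
\end{lemma}
\begin{proof}
We may assume $t\geq1$. Suppose first that $D=0$. The vectors $\alpha\in\{0,\dots,t\}^n$ with sum $n$ form an M-convex set. Let $h_t(z)$ be the sum of $\prod_iz_i^{\alpha_i}/\alpha_i!$ over this set, and let $P(s)=h_t(\sum_ks_kq_k)$. By Theorem~\ref{thm:BH}, $P$ is strongly log-concave. Its coefficient of $s_1\cdots s_n$ is
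$$
\sum_{i_1,\dots,i_n}q_{1i_1}\cdots q_{ni_n}\frac{\partial^nh_t}{\partial z_{i_1}\cdots\partial z_{i_n}}=F_t(Q),
$$
because the derivative is $1$ if no index occurs more than $t$ times, and $0$ otherwise.

Since $h_t$ is symmetric, the average of its exponent vectors, weighted by the coefficients, is $\one=(1,\dots,1)$. The weighted AM--GM inequality therefore gives $h_t(z)\geq h_t(\one)\prod_iz_i$. Applying AM--GM to each column of $Q$ as well,
$$
P(s)\geq h_t(\one)\prod_i\sum_kq_{ki}s_k\geq h_t(\one)\prod_i\prod_ks_k^{q_{ki}}=h_t(\one)\prod_ks_k .
$$
Theorem~\ref{thm:gurvits} now yields $F_t(Q)\geq\frac{n!}{n^n}h_t(\one)=F_t(J)$.

In general we may assume that $a=1-D/2$ is positive. Consider the network in which a source supplies each row with capacity $a$, row $k$ is joined to column $i$ with capacity $q_{ki}$, and each column is joined to a sink with capacity $a$. For a set $R$ of rows and a set $C$ of columns with $x=|R|+|C|-n\geq1$,
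$$
\sum_{k\in R,\,i\in C}q_{ki}\geq|R|-\sum_{i\notin C}\ell_i\geq x-\frac D2\geq ax.
$$
So every cut has capacity at least $an$. A maximum flow gives a doubly stochastic $Q'$ with $aQ'\leq Q$ entrywise. As $F_t$ is a homogeneous polynomial of degree $n$ in the entries, with nonnegative coefficients, $F_t(Q)\geq a^nF_t(Q')\geq(1-nD/2)F_t(J)$.
\end{proof}

We now adapt the reduction of~\cite{GK17} to arbitrary profiles. Suppose that $\opt\leq1$, and let $G_1,\dots,G_n$ be the \emph{groups} of tasks that share a machine in an optimal schedule. The total weight $W$ is at most $n$. If $W<n$, choose $c\leq1$ with $\sum_i\max\{\ell_i,c\}=n$. To each group of weight less than $1$, add a dummy task that raises its weight to $1$ and picks machine $i$ with probability $\max\{c-\ell_i,0\}/(n-W)$. We call this \emph{padding}. It does not decrease the makespan, and it changes each expected load $\ell_i$ to $\max\{\ell_i,c\}$. Fusing each padded group gives $n$ unit balls, described by the \emph{fused matrix}
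$$
q_{ki}=\sum_{j\in G_k}w_jp_{ji}.
$$
By Lemma~\ref{lem:fusion}, $\ms(\mathbf p)\leq M(Q)$.

\begin{proof}[Proof of Theorem~\ref{thm:balanced}]
Scale so that $\max\{\opt,\max_i\ell_i\}=1$. After padding, the expected loads are at most $1$ and sum to $n$. So the fused matrix is doubly stochastic, and Lemma~\ref{lem:vdw} applies.
\end{proof}

\begin{corollary}\label{cor:plusone}
For every $n$, every Nash equilibrium satisfies $\ms(\mathbf p)\leq(T_n+1)\cdot\opt$.
\end{corollary}
\begin{proof}
Let $\opt=1$. For each machine $i$ with $\ell_i>1$, fix a task that picks $i$ with positive probability, and withdraw that task whenever it picks $i$. This lowers each load by at most $1$. By~\eqref{eq:nash-avg}, the resulting expected loads $\ell'_i$ are at most $1$. The expected withdrawn weight is at most $\sum_i(1-\ell'_i)$. So if every withdrawn task is sent independently to a machine $i$ drawn with probability proportional to $1-\ell_i'$, we obtain a profile whose expected loads are at most $1$. Its expected makespan is at most $T_n$ by Theorem~\ref{thm:balanced}.
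\end{proof}

We turn to our main result.

\begin{theorem}\label{thm:main}
There is a constant $n_0$ such that for all $n\geq n_0$, every Nash equilibrium on $n$ identical machines satisfies $\ms(\mathbf p)\leq T_n\cdot\opt$.
\end{theorem}

For the rest of this section fix an equilibrium with $\opt=1$. From now on $\mathbf p$ denotes its padded version and $Q$ its fused matrix. Let
$$
\eta_k=1-\max_{j\in G_k}w_j,\qquad\eta=\frac1n\sum_k\eta_k\leq1.
$$
The plan is as follows. An equilibrium can overload machines only if the balls have different distributions ($V>0$) or the groups consist of several tasks ($\eta>0$). Each of these features lowers the makespan, and we show that the saving exceeds the cost of the overload. The first lemma contains everything that we use about equilibria.

\begin{lemma}\label{lem:structure}
If machine $i$ is overloaded, then every positive entry in column $i$ of $Q$ is at least $\delta_i+\gamma$. Moreover, $\ell_i\leq2$ for all $i$, and $D\leq4V+8\eta$.
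\end{lemma}
\begin{proof}
Let $i$ be overloaded. No dummy task uses $i$, and padding does not lower the minimum expected load. So by~\eqref{eq:nash}, every task $j$ that uses $i$ has $w_jp_{ji}\geq\delta_i+\gamma$. This gives the first claim, and also $\delta_i\leq1$.

Let $\sigma_{ki}$ be the total weight of the tasks of $G_k$ that use $i$. By~\eqref{eq:nash-avg}, $q_{ki}\geq\delta_i+\sigma_{ki}/n$ whenever $q_{ki}>0$. Hence, with $r_i=\frac1n\sum_kq_{ki}(1-\sigma_{ki})$,
$$
V_i=\sum_kq_{ki}^2-\frac{\ell_i^2}{n}\geq\ell_i\delta_i+\frac{\ell_i}{n}-r_i-\frac{\ell_i^2}{n}=\left(1-\frac1n\right)\ell_i\delta_i-r_i\geq\frac{\delta_i}{2}-r_i.
$$
On the machines used by the heaviest task of $G_k$ we have $1-\sigma_{ki}\leq\eta_k$. On the other machines, the entries $q_{ki}$ sum to at most $\eta_k$. So $\sum_iq_{ki}(1-\sigma_{ki})\leq2\eta_k$, and $\sum_ir_i\leq2\eta$. As $D$ is twice the sum of the positive $\delta_i$, the last claim follows.
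\end{proof}

Next we separate the machines. Define
$$
u_t=e^{-nB_t},\qquad g(x)=\sum_{t_0\leq t<x}u_t,\qquad b(\delta)=\E\,g\!\left(\bin\left(n,\tfrac{1+\delta}{n}\right)\right)\quad\text{for }\delta\in[-1,1].
$$
Informally, $g(x)$ is the expected amount by which a machine of load $x$ exceeds the maximum of all the others. The following lemma is proved in Appendix~\ref{app:separate}.

\begin{lemma}\label{lem:separate}
$\displaystyle M(Q)-T_n\leq\sum_i\bigl(\E g(N_i)-b(0)\bigr)+n^{-1.2+o(1)}V+n^{-2+o(1)}D$.
\end{lemma}

The error in $V$ is small enough to be absorbed by the saving on the individual machines:

\begin{lemma}\label{lem:single}
$\displaystyle\sum_i\bigl(\E g(N_i)-b(0)\bigr)\leq-n^{-1.1}V+n^{-2+o(1)}D$.
\end{lemma}
\begin{proof}
The increment $\partial g(x)$ is $0$ for $x<t_0$ and $u_x$ for $x\geq t_0$. So $g$ is convex, and $\partial g$ and $\partial^2g$ take values in $[0,1]$ and vanish for $x<t_0-1$. We have
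$$
b'(\delta)=\E\,\partial g\!\left(\bin\left(n-1,\tfrac{1+\delta}{n}\right)\right),\qquad b''(\delta)=\left(1-\tfrac1n\right)\E\,\partial^2g\!\left(\bin\left(n-2,\tfrac{1+\delta}{n}\right)\right),
$$
and so $0\leq b',b''\leq\theta$ by~\eqref{eq:tail}. Also $nB_{t_0+3}\leq n/(t_0+4)!\leq1/2$, which gives $u_{t_0+3}\geq1/2$. This has two consequences. First, $g(t_0+4)\geq1/2$, and hence $b(0)\geq n^{-1-o(1)}$. Second, $\partial^2g(x^*)\geq1/8$ for some $x^*\in\{t_0-1,\dots,t_0+2\}$.

We prove two estimates for a single machine. The first is
\begin{equation}\label{eq:est1}
\E g(N_i)\leq b(\delta_i)-n^{-1-o(1)}V_i\qquad\text{if }\delta_i\geq-1/2.
\end{equation}
Apply Lemma~\ref{lem:interp} to $f(N)=g(N_i)$, with $\rho=(\ell_1/n,\dots,\ell_n/n)$. The expectation starts at $b(\delta_i)$, and its derivative is
$$
-\frac{\lambda}{2n}\sum_{k\neq l}(d^{kl}_i)^2\,\E^{kl}\partial^2g(N_i)\leq0.
$$
For $\lambda\leq1/4$, every ball picks $i$ with probability between $3/(8n)$ and $1/2$, and these probabilities sum to at most $2$. Therefore
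$$
{\Pr}^{kl}[N_i=x^*]\geq\binom{n-2}{x^*}\left(\frac{3}{8n}\right)^{x^*}e^{-4}=n^{-1-o(1)}.
$$
Integrating and using~\eqref{eq:dsum} gives~\eqref{eq:est1}.

The second estimate is
\begin{equation}\label{eq:est2}
\E g(N_i)\leq(1-\delta_i)\,b(0)\qquad\text{if }\delta_i>0\text{ and }\delta_i+\gamma\geq4/n.
\end{equation}
Let $r$ be the number of positive entries in column $i$, and let $\bar q=\ell_i/r$. If $r\leq t_0$ then $g(N_i)=0$, so assume $r>t_0$. Then $\bar q\leq1/2$, and $\bar q\geq\max\{\delta_i,4/n\}$ by Lemma~\ref{lem:structure}. By Hoeffding's inequality we may replace $N_i$ by $\bin(r,\bar q)$. For $t_0<x\leq r$,
$$
\frac{\Pr[\bin(r,\bar q)=x]}{\Pr[\bin(n,1/n)=x]}=\frac{(1-\bar q)^{r-x}}{(1-1/n)^{n-x}}\prod_{s=0}^{x-1}\frac{\ell_i-s\bar q}{1-s/n}.
$$
The first fraction is at most $e^{-\ell_i+\bar qx}/e^{-1}\leq e^{\bar qx}$. The factors with $s=0$ and $s=1$ are each at most $e^{\bar q}$. For $s\geq2$ put $y=(s-1)\bar q$. Then $0<\ell_i-s\bar q\leq1-y$ and $s/n\leq y/2$, so the factor is at most $(1-y)/(1-y/2)\leq e^{-y/2}$. Since $x\geq10$, the whole ratio is at most
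$$
\exp\left(\bar q\left(x+2-\tfrac{(x-1)(x-2)}{4}\right)\right)\leq e^{-2\bar q}\leq1-\bar q\leq1-\delta_i.
$$
As $g$ is nonnegative and vanishes for $x\leq t_0$, this proves~\eqref{eq:est2}.

Call machine $i$ \emph{dense} if $0<\delta_i<4/n-\gamma$. We claim that every other machine satisfies
\begin{equation}\label{eq:nondense}
\E g(N_i)\leq b(0)-n^{-1.1}V_i.
\end{equation}
There are three cases.
\begin{itemize}
\item If $\delta_i<-1/2$, then $V_i\leq\ell_i\leq1/2$. Hoeffding's inequality, the convexity of $b$ and $b(-1)=0$ give $\E g(N_i)\leq b(0)/2\leq b(0)-b(0)V_i$.
\item If $-1/2\leq\delta_i\leq n^{-0.05}V_i$, use~\eqref{eq:est1} and $b(\delta_i)\leq b(0)+\theta n^{-0.05}V_i$.
\item If $\delta_i>n^{-0.05}V_i$, then~\eqref{eq:est2} gives $\E g(N_i)\leq b(0)-b(0)n^{-0.05}V_i$.
\end{itemize}

If $\gamma\geq4/n$, no machine is dense and the lemma follows by summing~\eqref{eq:nondense}. If $\gamma<4/n$, then every machine satisfies
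$$
\E g(N_i)\leq b(0)+b'(0)\delta_i+\frac{2\theta}{n}|\delta_i|-n^{-1.1}V_i.
$$
Indeed, for $\delta_i\geq4/n$ this is weaker than~\eqref{eq:nondense}. Otherwise $|\delta_i|<4/n$, and it follows from~\eqref{eq:est1} and Taylor's theorem. When we sum over $i$, the linear terms cancel.
\end{proof}

What remains is a term proportional to $D$, which $V$ alone need not cover. We recover it from the slack in the fusion step.

\begin{lemma}\label{lem:slack}
If $V\leq n^{-0.7}$, then $\ms(\mathbf p)\leq M(Q)-n^{-1.9-o(1)}\eta$.
\end{lemma}
\begin{proof}
Every entry of $Q$ is at most $2/n+\sqrt V\leq\varepsilon$, where $\varepsilon=2n^{-0.35}$. For an overloaded machine $i$, Lemma~\ref{lem:structure} gives $V_i\geq\ell_i(\delta_i+\gamma)-\ell_i^2/n$, so $\delta_i+\gamma\leq2n^{-0.7}$. If no machine is overloaded then $D=0$. In either case all expected loads are $1+O(n^{-0.7})$.

Number the groups so that $\eta_1\geq\eta_2\geq\dots$, and let $\kappa=\lceil n^{0.1}\rceil$. We fuse the groups in the order $n,n-1,\dots,1$. No step decreases the expected makespan, and $\sum_{k\leq\kappa}\eta_k\geq\kappa\eta$. So it suffices to show that fusing $G_k$, for $k\leq\kappa$ with $\eta_k>0$, increases it by at least $n^{-2-o(1)}\eta_k$.

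Split $G_k$ into two parts of weights $w\geq1/3$ and $w'=1-w\geq\eta_k/3$. If the heaviest task has weight at least $1/3$, it forms the first part. Otherwise, add tasks to the first part until its weight reaches $1/3$. Fuse each part, and let $a$ and $a'$ be the machines picked by the two resulting tasks. The other groups contribute a load vector $X=y+Z$, where $y$ comes from the unit balls $k+1,\dots,n$ and $Z$ from the tasks of $G_1,\dots,G_{k-1}$. Fusing the two tasks increases the expected makespan by the expectation of
$$
H=w\max(X+e_a)+w'\max(X+e_{a'})-\max(X+we_a+w'e_{a'}),
$$
where $\max$ denotes the largest coordinate. By convexity, $H\geq0$.

With probability $1-o(1)$ we have
\begin{equation}\label{eq:good1}
a\neq a',\qquad Z_a\leq1/2,\qquad Z_{a'}\leq1/2,\qquad\max Z\leq2.
\end{equation}
Indeed, $a$ takes each value with probability at most $3\varepsilon$. Also, $\E Z_i\leq\kappa\varepsilon$ for every $i$, and $Z$ is independent of $(a,a')$. Finally, by Lemma~\ref{lem:fusion}, $\E[\max\{\max Z-1,0\}]$ is at most the expected number of colliding pairs among the balls $1,\dots,k-1$. This number is at most $\kappa^2\varepsilon=o(1)$.

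Let $t$ be the smallest positive integer with $n2^{t-1}/(t-1)!\leq1/2$. Then $t=O(\ln n/\ln\ln n)$ and $t!=n^{1+o(1)}$. Fix $a,a',Z$ satisfying~\eqref{eq:good1}. The vector $y$ is independent of them, and we claim that with probability at least $n^{-2-o(1)}$,
\begin{equation}\label{eq:good2}
y_a=y_{a'}=t\qquad\text{and}\qquad y_i\leq t-2\ \text{ for all other } i.
\end{equation}
The expected loads in $y$ are $1+O(\kappa\varepsilon)$, so by Lemma~\ref{lem:pair} the first condition has probability $n^{-2-o(1)}$. Given which balls land on $a$ and $a'$, the other balls are independent, with expected loads at most $2$. So by~\eqref{eq:tail} the second condition then holds with probability at least $1/2$.

Under~\eqref{eq:good1} and~\eqref{eq:good2}, both $X_a$ and $X_{a'}$ lie in $[t,t+1/2]$, and all other coordinates of $X$ are at most $t$. Therefore
$$
H=\min\bigl\{w'(1+X_{a'}-X_a),\ w(1+X_a-X_{a'})\bigr\}\geq\frac{\min\{w,w'\}}{2}\geq\frac{\eta_k}{6},
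$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:structure}, \ref{lem:separate} and~\ref{lem:single} give, for large $n$,
$$
\ms(\mathbf p)\leq M(Q)\leq T_n-n^{-1.15}V+n^{-1.95}\eta.
$$
If $V>n^{-0.7}$, the right-hand side is strictly less than $T_n$, because $\eta\leq1$. Otherwise Lemma~\ref{lem:slack} applies, and
$$
\ms(\mathbf p)\leq T_n-n^{-1.15}V-n^{-1.95}\eta.
$$
In both cases $\ms(\mathbf p)\leq T_n$, and equality requires $V=\eta=0$. Since padding does not decrease the makespan, the theorem follows.
\end{proof}

\section{Lower Bounds}\label{sec:lower}
The example of~\cite{KP99} shows that Theorems~\ref{thm:balanced} and~\ref{thm:main} are tight. For large $n$ it is the only tight equilibrium.

\begin{theorem}\label{thm:unique}
For $n\geq n_0$ the price of anarchy is exactly $T_n$. An equilibrium attains it if and only if it consists of $n$ tasks of equal weight, each of which picks a machine uniformly at random.
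\end{theorem}
\begin{proof}
Such a profile satisfies~\eqref{eq:nash} and has ratio $T_n$. Conversely, take an equilibrium with $\opt=1$ and expected makespan $T_n$. The proof of Theorem~\ref{thm:main} gives $V=\eta=0$, and then $D=0$ by Lemma~\ref{lem:structure}. So $Q=J$, and every padded group is a single task of unit weight. None of these tasks is a dummy, since fewer than $n$ uniform balls have expected maximum load less than $T_n$.
\end{proof}

We close with two obstacles that a proof for small $n$ would have to overcome. The first shows that the slack in the fusion step cannot be given away, however many machines there are.

\begin{observation}
For every $n\geq2$ there is an equilibrium with $\opt=1$ whose fused matrix has $M(Q)>T_n$.
\end{observation}
\begin{proof}
Let $n$ tasks of weight $\frac{n}{n+1}$ pick uniformly among the first $n-1$ machines, and let $n$ tasks of weight $\frac1{n+1}$ pick the last one. A heavy task sees an expected load of $\frac n{n+1}$ from the others on every machine. The light tasks are on the machine of least expected load. So this is an equilibrium.

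The optimal schedule pairs each heavy task with a light one. Hence all rows of $Q$ equal the same positive, non-uniform vector $\rho$, and $F_t(Q)=n!\,h_t(\rho)$ in the notation of the proof of Lemma~\ref{lem:vdw}. Since $h_t$ is symmetric and log-concave, $F_t(Q)\leq F_t(J)$ for all $t$. For $t=1$ the inequality is strict, by AM--GM.
\end{proof}

The second shows that the stochastic domination behind Theorem~\ref{thm:balanced} can fail for equilibria, even when all tasks have unit weight.

\begin{observation}
There is an equilibrium with four unit tasks and four machines for which $F_1(Q)<F_1(J)$.
\end{observation}
\begin{proof}
Let two tasks play $\left(\frac1{12},\frac1{12},\frac1{12},\frac34\right)$ and the other two play $\left(\frac13,\frac13,\frac13,0\right)$. Each task of the first kind sees an expected load of $\frac34$ from the others on every machine. Each task of the second kind sees $\frac12$ on the first three machines and $\frac32$ on the last. So this is an equilibrium, and $F_1(Q)=2\cdot\frac34\cdot\frac14\cdot\frac29=\frac1{12}<\frac3{32}=F_1(J)$.
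\end{proof}

\appendix
\section{Omitted Proofs from Section~\ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:interp}]
The expectation is affine in each row, so its derivative is $\sum_{k,i}(q_{ki}-\rho_i)\E^kf(N+e_i)$. Write
$$
q_{ki}-\rho_i=\left(\frac{\ell_i}{n}-\rho_i\right)+\frac1n\sum_ld^{kl}_i.
$$
Since $d^{lk}=-d^{kl}$, the second part contributes
$$
\frac1{2n}\sum_{k\neq l}\sum_id_i^{kl}\bigl(\E^kf(N+e_i)-\E^lf(N+e_i)\bigr).
$$
The two systems in the bracket differ only in that the first contains ball $l$ and the second contains ball $k$. Rows $k$ and $l$ of $Q_\lambda$ differ by $\lambda d^{kl}$, so the bracket equals $-\lambda\sum_{i'}d_{i'}^{kl}\E^{kl}f(N+e_i+e_{i'})$. Finally, the vectors $(\ell_i/n-\rho_i)_i$ and $d^{kl}$ have sum zero. So we may replace $f(N+e_i)$ by $\partial_if(N)$ in the first part, and $f(N+e_i+e_{i'})$ by $\partial_i\partial_{i'}f(N)$ in the second.
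\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decouple}]
Only the columns in $I'$ matter. Let $s_k=\sum_{i\in I}q_{ki}$, so that $\sum_ks_k\leq4$. The operation replaces the rows in $A$ by zero, and divides every other row by $1-s_k$. The absolute changes in a row sum to at most $1$ in the first case, and at most $s_k$ in the second. So the total change is at most $|A|+4$.

The new column sums are at most $12$: the rows with $s_k\leq1/2$ contribute at most $4$, and there are at most $8$ other rows. The same bound holds on the segment between the old and the new matrix. Regard $\Pr[\mathcal E]$ as a function of the entries, where a ball misses $I'$ with the remaining probability. Its derivative in entry $(k,i)$ is $-\Pr^k[\mathcal E,\ N_i=t]$. By~\eqref{eq:tail}, this is at most $12^t/t!$ in absolute value. Integrating along the segment proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
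Let $\varepsilon=n^{-0.2}$. We have
$$
t!^2\Pr[N_i=N_{i'}=t]=\sum_{k_1,\dots,k_{2t}}\ \prod_{s\leq t}q_{k_si}\prod_{s>t}q_{k_si'}\prod_{k\notin\{k_1,\dots,k_{2t}\}}(1-q_{ki}-q_{ki'}),
$$
where the sum is over sequences of distinct balls. The last product is always $e^{-2+O(t\varepsilon)}$. Choose $k_1,\dots,k_{2t}$ one at a time. At each step, the entries still available in the relevant column sum to $1+O(t\varepsilon)$. So the whole sum is $(1+O(t\varepsilon))^{2t}e^{-2+O(t\varepsilon)}=(1+O(t^2\varepsilon))e^{-2}$.
\end{proof}

\section{Proof of Lemma~\ref{lem:separate}}\label{app:separate}
For $t\geq t_0$ and a stochastic matrix $Q'$ with column sums at most $2$, let
$$
S_t(Q')=\sum_i\Pr[N_i>t],\qquad\Delta_t(Q')=F_t(Q')-e^{-S_t(Q')},
$$
with probabilities taken under $Q'$. Thus $\Delta_t$ is the error of the Poisson approximation. We first bound this error, and then show that it is almost the same for $Q$ as for $J$.

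\begin{lemma}\label{lem:poisson}
$|\Delta_t(Q')|\leq2n\theta_t^2$.
\end{lemma}
\begin{proof}
Let $P_i=\Pr[N_i>t]\leq\theta_t$, and let $\mathcal E_i$ be the event that none of the first $i$ machines gets more than $t$ balls. Conditioning on the set of balls that land on $i$ and using Lemma~\ref{lem:decouple},
$$
\bigl|\Pr[\mathcal E_{i-1},\ N_i>t]-P_i\Pr[\mathcal E_{i-1}]\bigr|\leq\frac{12^t}{t!}\,\E\bigl[(N_i+4)\one[N_i>t]\bigr]\leq\theta_t^2.
$$
Here we used $\E[N_i\one[N_i>t]]=\sum_kq'_{ki}\Pr^k[N_i\geq t]\leq2\cdot2^t/t!$. So $\Pr[\mathcal E_i]$ is within $\theta_t^2$ of $(1-P_i)\Pr[\mathcal E_{i-1}]$. By induction, $F_t(Q')$ is within $n\theta_t^2$ of $\prod_i(1-P_i)$. This product is within $\sum_iP_i^2\leq n\theta_t^2$ of $e^{-S_t(Q')}$.
\end{proof}

\begin{lemma}\label{lem:interaction}
For the fused matrix $Q$ and all $t\geq t_0$,
$$
|\Delta_t(Q)-\Delta_t(J)|\leq\theta_t^2\bigl(O(n^{0.8})V+n^{o(1)}D\bigr).
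$$
\end{lemma}
\begin{proof}
If $V\geq n^{0.2}$ this follows from Lemma~\ref{lem:poisson}. So assume $V<n^{0.2}$. Then $D\leq5n^{0.2}$ by Lemma~\ref{lem:structure}.

Let $Q_\lambda=(1-\lambda)J+\lambda Q$. Write $F,S,\Delta$ for the values of $F_t,S_t,\Delta_t$ at $Q_\lambda$, and use primes for derivatives in $\lambda$. We apply Lemma~\ref{lem:interp}, with $\rho$ uniform, to
$$
f(N)=\one[\max_iN_i\leq t]\qquad\text{and}\qquad s(N)=\sum_i\one[N_i>t].
$$
Let $\chi_I$ indicate that no machine outside the set $I$ gets more than $t$ balls. For $i\neq i'$,
\begin{align*}
\partial_is&=\one[N_i=t], & \partial_if&=-\chi_{\{i\}}\,\partial_is,\\
\partial_i^2s&=\one[N_i=t-1]-\one[N_i=t], & \partial_i^2f&=-\chi_{\{i\}}\,\partial_i^2s,\\
\partial_i\partial_{i'}s&=0, & \partial_i\partial_{i'}f&=\chi_{\{i,i'\}}\,\one[N_i=N_{i'}=t].
\end{align*}
By~\eqref{eq:tail} and~\eqref{eq:dsum}, $|S'|\leq\theta_t(D+V)$.

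Let $|I|\leq2$. Delete at most two balls, and condition on exactly which balls land on each machine of $I$, at most $t$ on each. By Lemma~\ref{lem:decouple}, the conditional expectation of $\chi_I$ is within $(2t+6)12^t/t!$ of $\E\chi_I$. Also $0\leq\E\chi_I-F\leq2\cdot2^{t+1}/(t+1)!$. So the conditional expectation is within $\theta_t$ of $F$. Together with~\eqref{eq:tail}, this gives
$$
\bigl|\E^k\partial_if+F\,\E^k\partial_is\bigr|\leq\theta_t^2,\qquad\bigl|\E^{kl}\partial_i^2f+F\,\E^{kl}\partial_i^2s\bigr|\leq2\theta_t^2.
$$
Substituting into Lemma~\ref{lem:interp},
\begin{equation}\label{eq:cancel}
|F'+FS'|\leq\theta_t^2(D+2V)+\frac1{2n}\sum_{k\neq l}\Bigl|\sum_{i\neq i'}d^{kl}_id^{kl}_{i'}K^{kl}_{ii'}\Bigr|,\qquad\text{where }K^{kl}_{ii'}=\E^{kl}\partial_i\partial_{i'}f.
\end{equation}

To bound the last sum, we show that $K^{kl}_{ii'}$ is nearly the same for most pairs of machines. Call $i$ \emph{typical} if $V_i\leq n^{-0.4}$ and $|\delta_i|\leq n^{-0.4}$. At most $6n^{0.6}$ machines are not typical. In a typical column, all entries of $Q_\lambda$ are at most $2n^{-0.2}$.

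Let $K=Fe^{-2}/t!^2$. By~\eqref{eq:tail}, both $K$ and $K^{kl}_{ii'}$ lie in $[0,4^t/t!^2]$, so they differ by at most $100^{-t}\theta_t^2$. If $i$ and $i'$ are both typical, then
$$
|K^{kl}_{ii'}-K|=O(n^{-0.2})\theta_t^2.
$$
For $t>n^{0.01}$ this follows from the previous bound. For smaller $t$ it follows from Lemma~\ref{lem:pair} and the conditioning estimate above, since $\theta_t\leq n^{-0.2}$.

Now fix $k\neq l$ and let $d=d^{kl}$. Since $\sum_id_i=0$, we have $\sum_{i\neq i'}d_id_{i'}K=-K\|d\|_2^2$. By Cauchy--Schwarz, $\|d\|_1\leq\sqrt n\|d\|_2$, and the sum of $|d_i|$ over the machines that are not typical is at most $\sqrt6\,n^{0.3}\|d\|_2$. Hence
$$
\Bigl|\sum_{i\neq i'}d_id_{i'}K^{kl}_{ii'}\Bigr|\leq\theta_t^2\|d\|_2^2\left(1+O(n^{-0.2})\,n+2\sqrt6\,n^{0.3}\sqrt n\right)=O(n^{0.8})\theta_t^2\|d\|_2^2.
$$
So by~\eqref{eq:dsum} and~\eqref{eq:cancel}, $|F'+FS'|\leq\theta_t^2(D+O(n^{0.8})V)$.

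Finally, $\Delta'=F'+e^{-S}S'=(F'+FS')-\Delta S'$. By Lemma~\ref{lem:poisson},
$$
|\Delta S'|\leq2n\theta_t^3(D+V)\leq n^{o(1)}\theta_t^2(D+V).
$$
Integrating over $\lambda\in[0,1]$ completes the proof.
\end{proof}

We can now bound $M(Q)-T_n=\sum_{t\geq0}(F_t(J)-F_t(Q))$. For $t<t_0$ we have $B_t\geq1/(4\,t_0!)\geq\ln^2n/(4n)$, so Mallows' inequality gives $F_t(J)\leq e^{-\ln^2n/4}$. By Lemma~\ref{lem:vdw}, these terms contribute at most $t_0nDe^{-\ln^2n/4}\leq n^{-2}D$ in total.

For $t\geq t_0$ we have $S_t(J)=nB_t$, and the convexity of the exponential function gives
$$
F_t(J)-F_t(Q)\leq u_t\bigl(S_t(Q)-nB_t\bigr)+|\Delta_t(Q)-\Delta_t(J)|.
$$
By the definition of $g$, the first terms sum to $\sum_i(\E g(N_i)-b(0))$. By Lemma~\ref{lem:interaction} and $\sum_{t\geq t_0}\theta_t^2\leq\theta^2=n^{-2+o(1)}$, the second terms sum to at most $n^{-1.2+o(1)}V+n^{-2+o(1)}D$. This proves Lemma~\ref{lem:separate}.\qed

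\end{document}
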